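\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Optimal Constants in Talagrand's Convolution Bound\\ for Tensor Powers of Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marsh recently showed that every irreducible Markov semigroup $(S_t)$ on a finite set, with stationary distribution $\mu$, satisfies
\[
\mu^{\otimes N}\Bigl(S_\tau^{\otimes N}f>\eta\int f\,d\mu^{\otimes N}\Bigr)\le\frac{C}{\eta\sqrt{\log\eta}},\qquad f\ge0,\quad\eta>1,
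\]
with $C$ independent of $N$. We study the best constant. For a reversible chain with jump rates at most one and log-Sobolev constant $\alpha$, and for $0<\tau\le1$, it equals $(\alpha\tau)^{-1/2}$ up to universal factors. The upper bound extends to all irreducible chains, with a one-sided log-Sobolev constant that cannot be replaced by $\alpha$. For every refresh semigroup and every time, we find the exact constant as $\eta\to\infty$. This includes the Boolean cube, where the exact constant was not known. It follows from a bound for Markov kernels with bounded positive densities on arbitrary probability spaces.
\end{abstract}

\section{Introduction}

Let $K$ be a Markov operator that preserves a probability measure $\mu$ on a space $G_0$. Put $G:=G_0^N$ and $\mu_N:=\mu^{\otimes N}$. By Markov's inequality, the quantity
\[
\psi_K(\eta):=\sup\Bigl\{\eta\,\mu_N\bigl(K^{\otimes N}f\ge\eta\bigr):\ N\ge1,\ f\ge0,\ \int_Gf\,d\mu_N=1\Bigr\},\qquad\eta>1,
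\]
is at most $1$. Talagrand~\cite{Tal89} conjectured that for the noise operator on the Boolean cube it decays like $1/\sqrt{\log\eta}$, a rate that cannot be improved~\cite{Tal16}. In other words, he conjectured the finiteness of
\[
C^*(K):=\sup_{\eta>1}\sqrt{\log\eta}\;\psi_K(\eta).
\]
Using a strict inequality in the definition of $\psi_K$ changes neither $C^*(K)$ nor the limits below.

The Gaussian analogue was proved by Eldan and Lee~\cite{EL} up to an iterated logarithm, which Lehec~\cite{Lehec} removed. On the cube, Chen~\cite{Chen} and Xiang and Zhang~\cite{XZ} came within iterated logarithms, and Lu, Guo, and Fang~\cite{LGF} proved the conjecture. Shaposhnikov~\cite{Sha} then gave a martingale proof with the constant $\sqrt{(1+\rho)/(1-\rho)}$ for noise parameter $\rho$. Marsh~\cite{Marsh} extended the coupling of~\cite{LGF} and showed that $C^*(S_\tau)<\infty$ for every irreducible finite-state semigroup. As $\tau\to0$, his proof gives a constant of order $\tau^{-3d/2}\sqrt{\log(1/\tau)}$, where $d$ is the diameter of the transition graph, with a further factor depending on the chain.

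In this paper we show that the true order is $\tau^{-1/2}$, and that for reversible chains the remaining factor is determined by the log-Sobolev constant. Let $G_0$ be finite with $|G_0|\ge2$. After a linear change of time, every irreducible semigroup on $G_0$ has the form $S_t=e^{t(P-I)}$ with $P$ an irreducible stochastic matrix. We use this normalization throughout, and $\mu$ is the stationary distribution. Define
\[
\cE(u):=\frac12\sum_{x,y}\mu(x)P(x,y)\bigl(u(y)-u(x)\bigr)^2,\qquad
\cE_+(u):=\sum_{x,y}\mu(x)P(x,y)\bigl(u(y)-u(x)\bigr)_+^2,
\]
and
\[
\alpha:=\inf_u\frac{\cE(u)}{\Ent(u^2)},\qquad\alpha_+:=\inf_u\frac{\cE_+(u)}{\Ent(u^2)}.
\]
The infima are over nonconstant $u\ge0$, and $\Ent(h):=\int h\log\bigl(h/\int h\,d\mu\bigr)d\mu$. The number $\alpha>0$ is the usual log-Sobolev constant~\cite{DSC}. We have $\alpha_+=\alpha$ for reversible chains. In general $\alpha_+>0$, because a path from a minimizer of $u$ to a maximizer bounds $\cE_+(u)$ below by a multiple of $(\max u-\min u)^2$. The letters $c$ and $C$ denote positive universal constants. Our main theorem is the following.

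\begin{theorem}\label{thm:main}
Let $(S_t)$ be an irreducible finite-state semigroup. For every $\tau>0$, $N\ge1$, $\eta>1$, and nonzero $f:G\to[0,\infty)$,
\[
\mu_N\Bigl(S_\tau^{\otimes N}f\ge\eta\int_Gf\,d\mu_N\Bigr)\le\frac{4}{\eta\sqrt{\alpha_+\min\{\tau,1\}\log\eta}}.
\]
Conversely, $C^*(S_\tau)\ge c/\sqrt{\alpha\tau}$ for $0<\tau\le1$. In particular, every reversible chain satisfies
\[
\frac{c}{\sqrt{\alpha\tau}}\le C^*(S_\tau)\le\frac{4}{\sqrt{\alpha\tau}},\qquad0<\tau\le1.
\]
\end{theorem}

Our second result needs neither a semigroup nor a finite state space. It applies, for example, to heat kernels on closed connected manifolds. Put $\Lambda(t):=t\log t/(t-1)$ with $\Lambda(1):=1$, and for $0<a<1<b$ define
\[
\Gamma=\Gamma(a,b):=\frac ba\cdot\frac{\Lambda(b)-\Lambda(a)}{b-a}.
\]
By Lemma~\ref{lem:elem}, $\Gamma$ lies between $\max\{1,\log b\}/(2a)$ and $(1+\log b)/a$.

\begin{theorem}\label{thm:bounded}
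Let $(G_0,\mu)$ be any probability space, and let $Kf(x)=\int k(x,y)f(y)\,\mu(dy)$ be a Markov operator preserving $\mu$, with $a\le k\le b$. Then, for every $\eta>1$,
\begin{equation}\label{eq:explicit}
\psi_K(\eta)\le\sqrt{\frac{2\Gamma}{\log\eta}}.
\end{equation}
Moreover, as $\eta\to\infty$,
\begin{equation}\label{eq:asymptotic}
\psi_K(\eta)\le\sqrt{\frac{\Gamma}{2\pi\log\eta}}+O_{a,b}\bigl((\log\eta)^{-3/4}\bigr).
\end{equation}
\end{theorem}

The constant in~\eqref{eq:asymptotic} is exact for the refresh semigroup, on which Marsh's proof is built. At time $\tau$ this is the operator $T_\rho f:=\rho f+(1-\rho)\int f\,d\mu$ with $\rho=e^{-\tau}$. Up to a change of time, every irreducible two-state chain is of this form.

\begin{theorem}\label{thm:refresh}
Let $G_0$ be finite with $|G_0|\ge2$, let $p:=\min_x\mu(x)>0$, and let $0<\rho<1$. Put $\Gamma=\Gamma(1-\rho,\,1-\rho+\rho/p)$. Then
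\[
\lim_{\eta\to\infty}\sqrt{\log\eta}\;\psi_{T_\rho}(\eta)=\sqrt{\frac{\Gamma}{2\pi}}.
\]
Moreover, for every $\eta>1$,
\[
c\min\Bigl\{1,\sqrt{\Gamma/\log\eta}\Bigr\}\le\psi_{T_\rho}(\eta)\le\min\Bigl\{1,\sqrt{2\Gamma/\log\eta}\Bigr\}.
\]
\end{theorem}

In Talagrand's original setting, $p=1/2$, the limit is
\[
\sqrt{\frac{1+\rho}{1-\rho}}\cdot\frac{\sqrt{(1+\rho)\log(1+\rho)+(1-\rho)\log(1-\rho)}}{2\sqrt\pi\,\rho}.
\]
The first factor is Shaposhnikov's constant, and the second lies between $0.28$ and $1/3$.

The next proposition shows that the orders of Theorem~\ref{thm:main} in $\eta$ and $\tau$ are optimal for every chain. It also shows that, without reversibility, $\alpha_+$ cannot be replaced by $\alpha$.

\begin{proposition}\label{prop:lower}
\textup{(a)} For every irreducible finite-state semigroup and every $\tau>0$,
\[
\liminf_{\eta\to\infty}\sqrt{\log\eta}\;\psi_{S_\tau}(\eta)\ge\frac1{2\sqrt{\pi\min\{4\tau,1\}}}.
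\]
\textup{(b)} For every large $n$ there is an irreducible chain on $n$ states such that
\[
\liminf_{\tau\to0}\alpha\tau\,C^*(S_\tau)^2\ge cn/\log n.
\]
\end{proposition}

Outside the refresh family, we do not determine $C^*(S_\tau)$ up to universal factors for nonreversible chains or for large $\tau$, and we do not compute the exact limit.

Our upper bounds build on Shaposhnikov's Boolean proof~\cite[Section 3]{Sha}. The idea of revealing the coordinates one at a time, stopping the density at level $\eta$, and comparing two martingales through the sign in~\eqref{eq:sign} is his. Stopping the density was already used in~\cite{EL,Lehec}. We replace the flip of a bit by a flow on $G_0$, and we normalize the flow to match the entropy increment in mean, where~\cite{Sha} dominates the logarithmic increment pointwise. The main work is to construct two such flows. One follows the jumps of the chain and is controlled by $\alpha_+$. The other gives the exact constant when combined with a Gaussian bound for martingales.

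\section{Main proof}\label{sec:main}

Write $L:=\log\eta$ and $k_y:=k(\cdot,y)$. We always assume that $k$ is measurable, bounded, and bounded away from zero. For $K=S_\tau$ we have $k(x,y)=S_\tau(x,y)/\mu(y)$, and irreducibility gives positivity. Since $K$ preserves $\mu$, the $k_y$ are probability densities. (We take a version of $k$ for which this holds for every $y$.) A \emph{mixture} is a density $r=\int k_y\,m(dy)$, where $m$ is a probability measure on $G_0$.

A \emph{flow} is a bounded measurable function $\theta:G_0\times G_0\to[0,\infty)$. We think of $\theta(x,x')\mu(dx')$ as the rate of moving from $x$ to $x'$. Its divergence with respect to a density $h$ that is bounded and bounded away from zero is
\[
\dv_h\theta(x):=\int\theta(x,x')\,\mu(dx')-\frac1{h(x)}\int h(x')\theta(x',x)\,\mu(dx').
\]
By Fubini's theorem, every bounded measurable $w$ satisfies
\begin{equation}\label{eq:parts}
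\int w\,(\dv_h\theta)\,h\,d\mu=\iint h(x)\theta(x,x')\bigl(w(x)-w(x')\bigr)\,\mu(dx)\mu(dx').
\end{equation}
In particular $\dv_h\theta$ has mean zero under $h\mu$.

We say that $K$ \emph{has flows with constants $(\kappa_1,\kappa_2)$} if one can assign to each mixture $r=\int k_y\,m(dy)$ a flow $\theta_r$, uniformly bounded and depending measurably on $r$, such that
\begin{align}
\int(\dv_1\theta_r)\,r\,d\mu&=\Ent(r),\tag{F1}\label{F1}\\
\iint(\dv_{k_y}\theta_r)^2\,k_y\,d\mu\,m(dy)&\le\kappa_1\Ent(r),\tag{F2}\label{F2}\\
\int(\log r-\dv_1\theta_r)^2\,r\,d\mu&\le\kappa_2\Ent(r).\tag{F3}\label{F3}
\end{align}
Here measurable dependence means that $\theta_{r_\omega}(x,x')$ is jointly measurable whenever $r_\omega(x)$ is. Our flows are given by explicit formulas, for which this is clear. The next three lemmas are proved in Sections~\ref{sec:flow}, \ref{sec:lsi}, and~\ref{sec:bounded}.

\begin{lemma}[Flow inequality]\label{lem:flow}
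If $k\le b$ and $K$ has flows with constants $(\kappa_1,\kappa_2)$, then
\[
\psi_K(\eta)\le\frac{(\sqrt{\kappa_1}+\sqrt{\kappa_2})\sqrt{L+\log b}}{2L}.
\]
\end{lemma}

\begin{lemma}[Log-Sobolev flow]\label{lem:lsi}
The density of $S_\tau$ is at most $b:=1/\min_x\mu(x)$, and $\log b\le1/\alpha_+$. The operator $S_\tau$ has flows with constants $\kappa_1=(5+1/\tau)/\alpha_+$ and $\kappa_2=12/\alpha_+$.
\end{lemma}

\begin{lemma}[Bounded-density flow]\label{lem:bounded}
If $a\le k\le b$, then $K$ has flows with constants $\kappa_1=\Gamma$ and $\kappa_2=1/2$.
\end{lemma}

The converse in Theorem~\ref{thm:main} uses the following lemma, proved in Section~\ref{sec:lower}.

\begin{lemma}[Small sets that do not expand]\label{lem:set}
Let $\delta:=2^{-17}$. For $0<\tau\le1$ there are $N\ge1$ and a nonempty $B\subseteq G$ such that
\[
\mu_N(B)\le\exp\Bigl(-\frac1{200\alpha\tau}\Bigr),\qquad\int_BS_\tau^{\otimes N}\one_B\,d\mu_N\ge\delta\,\mu_N(B).
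\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau_0:=\min\{\tau,1\}$. If $L\le16/\alpha_+$, the upper bound follows from Markov's inequality. Otherwise $\log b\le L/16$, and Lemmas~\ref{lem:flow} and~\ref{lem:lsi} give
\[
\psi_{S_\tau}(\eta)\le\frac{\sqrt6+\sqrt{12}}2\sqrt{\frac{17}{16}}\;\frac1{\sqrt{\alpha_+\tau_0L}}\le\frac4{\sqrt{\alpha_+\tau_0L}}.
\]

For the converse, take $B$ from Lemma~\ref{lem:set}. Since $S_\tau^{\otimes N}\one_B\le1$, the set $\{S_\tau^{\otimes N}\one_B\ge\delta/2\}$ has measure at least $\delta\mu_N(B)/2$. Take $f=\one_B/\mu_N(B)$ and $\eta=\delta/(2\mu_N(B))$. If $400\alpha\tau\log(2/\delta)\le1$, then $\log\eta\ge1/(400\alpha\tau)$ and $\psi_{S_\tau}(\eta)\ge\delta^2/4$. Hence $C^*(S_\tau)\ge c/\sqrt{\alpha\tau}$. In the remaining case $\alpha\tau$ is bounded below by a universal constant, and Proposition~\ref{prop:lower}(a) gives the claim.
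\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We have $2\Gamma\ge\max\{1,\log b\}$. If $L\le2\Gamma$, then~\eqref{eq:explicit} is Markov's inequality. Otherwise Lemmas~\ref{lem:flow} and~\ref{lem:bounded} give
\[
\psi_K(\eta)\le\frac{\sqrt{\Gamma(L+\log b)}}L\le\sqrt{\frac{2\Gamma}L}.
\]
The bound~\eqref{eq:asymptotic} refines the last step of the proof of Lemma~\ref{lem:flow}. We prove it at the end of Section~\ref{sec:bounded}.
\end{proof}

The upper bounds in Theorem~\ref{thm:refresh} are cases of Theorem~\ref{thm:bounded}, since $T_\rho$ has density $1-\rho+\rho\one_{\{x=y\}}/\mu(y)$. Its lower bounds and Proposition~\ref{prop:lower} are proved in Section~\ref{sec:lower}. Auxiliary estimates are collected in Section~\ref{sec:additional}.

\section{Flow inequality}\label{sec:flow}

We write $x^{i\to z}$ for the point obtained from $x\in G$ by replacing its $i$th coordinate with $z$.

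\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Fix $N$, $\eta$, and $f\ge0$ with $\int f\,d\mu_N=1$. Put $g:=K^{\otimes N}f$ and $A:=\{g\ge\eta\}$. Let $(X,Y)$ have density $f(y)\prod_ik(x_i,y_i)$ with respect to $\mu_N\otimes\mu_N$. Then $X$ has density $g$. Given $Y$, the $X_i$ are independent with densities $k_{Y_i}$. Let $\cF_i$ be generated by $X_1,\dots,X_i$, and let $\cG_i$ be generated by $\cF_i$ and $Y$.

\emph{Step 1: stopping.} The density of $(X_1,\dots,X_i)$ is
\[
M_i(x):=\int f(y)\prod_{j\le i}k(x_j,y_j)\,\mu_N(dy),\qquad M_0=1,\quad M_N=g.
\]
The conditional density of $X_i$ given $\cF_{i-1}$ is $r_i(z):=M_i(x^{i\to z})/M_{i-1}(x)$. It is the mixture $\int k_y\,m_i(dy)$, where $m_i$ is the conditional law of $Y_i$ given $\cF_{i-1}$. In particular $r_i\le b$. Let $\sigma$ be the first $i$ with $M_i\ge\eta$, or $N$ if there is none. Then $\{i\le\sigma\}\in\cF_{i-1}$, and
\[
\log M_\sigma\le L+\log b\quad\text{everywhere},\qquad\log M_\sigma\ge L\quad\text{on }A.
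\]
Put $H:=\sum_{i\le\sigma}\Ent(r_i)$. Since $\log M_\sigma=\sum_{i\le\sigma}\log r_i(X_i)$, conditioning each term on $\cF_{i-1}$ gives
\begin{equation}\label{eq:H}
\E H=\E\log M_\sigma\le L+\log b.
\end{equation}

\emph{Step 2: comparison.} The flow $\theta_i:=\one_{\{i\le\sigma\}}\theta_{r_i}$ depends only on the first $i-1$ coordinates. Define
\[
Z:=\sum_{i=1}^N\dv_1\theta_i(X_i),\qquad W:=\sum_{i=1}^N\dv_{k_{Y_i}}\theta_i(X_i),\qquad R:=\log M_\sigma-Z.
\]
Note that $Z$ is a function of $X$ alone. Apply~\eqref{eq:parts} in the $i$th coordinate, first with $h=1$ and then, conditionally on $Y$, with $h=k_{Y_i}$. This gives
\begin{align*}
\int_AZ\,d\mu_N&=\sum_i\iint\theta_i(x_i,z)\bigl(\one_A(x)-\one_A(x^{i\to z})\bigr)\,\mu(dz)\mu_N(dx),\\
\E[\one_A(X)W]&=\sum_i\iint\theta_i(x_i,z)\,g(x)\bigl(\one_A(x)-\one_A(x^{i\to z})\bigr)\,\mu(dz)\mu_N(dx).
\end{align*}
By the definition of $A$,
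\begin{equation}\label{eq:sign}
(g(x)-\eta)\bigl(\one_A(x)-\one_A(x')\bigr)\ge0\qquad\text{for all }x,x'\in G.
\end{equation}
Since $\theta_i\ge0$, it follows that $\eta\int_AZ\,d\mu_N\le\E[\one_A(X)W]\le\E W_+$. Now put $\phi:=\eta\one_A(X)/g(X)$, which takes values in $[0,1]$. Then $\E\phi=\eta\mu_N(A)$ and $\E[\phi Z]=\eta\int_AZ\,d\mu_N$. Therefore
\begin{equation}\label{eq:master}
L\,\eta\mu_N(A)\le\E[\phi\log M_\sigma]\le\E W_++\E[\phi R].
\end{equation}

\emph{Step 3: second moments.} The summands of $W$ are martingale differences for $(\cG_i)$, because $\dv_h\theta$ is centered under $h\mu$. Conditioning their squares on $\cF_{i-1}$ and using~\eqref{F2}, we obtain $\E W^2\le\kappa_1\E H$. By~\eqref{F1}, the summands $\one_{\{i\le\sigma\}}(\log r_i-\dv_1\theta_{r_i})(X_i)$ of $R$ are martingale differences for $(\cF_i)$. Thus~\eqref{F3} gives $\E R^2\le\kappa_2\E H$. As $W$ and $R$ are centered,
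\[
\E W_+=\tfrac12\E|W|\le\tfrac12\sqrt{\kappa_1\E H},\qquad
\E[\phi R]=\E\bigl[(\phi-\tfrac12)R\bigr]\le\tfrac12\sqrt{\kappa_2\E H}.
\]
Combining these bounds with~\eqref{eq:H} and~\eqref{eq:master} proves the lemma.
\end{proof}

\section{Log-Sobolev flow}\label{sec:lsi}

The flow in this section makes one extra jump of the time-reversed chain, and only in directions that decrease $r$. Its cost is controlled because the number of jumps already made is a Poisson variable.

\begin{proof}[Proof of Lemma~\ref{lem:lsi}]
Clearly $k\le b$. If $u$ is the indicator of a point of mass $1/b$, then $\cE_+(u)\le1/b$ and $\Ent(u^2)=(\log b)/b$. Hence $\log b\le1/\alpha_+$.

Let $Q$ be the time reversal of $P$, and put $J(x,x'):=\mu(x)Q(x,x')=\mu(x')P(x',x)$. Both marginals of $J$ are $\mu$. The measure $\nu_y:=k_y\mu$ is
\[
\nu_y=\sum_{n\ge0}w_nQ^n(y,\cdot),\qquad w_n:=e^{-\tau}\tau^n/n!.
\]
Fix a mixture $r=\sum_ym(y)k_y$. If $r=1$, take $\theta_r=0$. Otherwise put $u:=\sqrt r$ and
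\[
\gamma(x,x'):=\Bigl(1-\frac{u(x')}{u(x)}\Bigr)_+\in[0,1],\qquad
\theta_r(x,x'):=\lambda\,\gamma(x,x')\frac{Q(x,x')}{\mu(x')},
\]
where $\lambda>0$ is chosen below. Abbreviate $\cE_+:=\cE_+(u)$. Then
\begin{equation}\label{eq:Eplus}
\sum_{x,x'}J(x,x')\,r(x)\,\gamma(x,x')^2=\cE_+.
\end{equation}
By~\eqref{eq:parts},
\[
\int(\dv_1\theta_r)\,r\,d\mu=\lambda\sum_{x,x'}J(x,x')\gamma(x,x')\bigl(u(x)^2-u(x')^2\bigr)\ge\lambda\cE_+.
\]
Choose $\lambda$ so that~\eqref{F1} holds. Then $\lambda\le\Ent(r)/\cE_+\le1/\alpha_+$, so the flows are uniformly bounded and
\begin{equation}\label{eq:lambda}
\lambda^2\cE_+\le\Ent(r)/\alpha_+.
\end{equation}

For a density $h$ and $\nu=h\mu$, we have $\dv_h\theta_r=\lambda(O-I_\nu)$, where
\[
O(x):=\sum_{x'}Q(x,x')\gamma(x,x'),\qquad I_\nu(x):=\frac1{\nu(x)}\sum_{x'}\nu(x')Q(x',x)\gamma(x',x).
\]
Both terms are nonnegative, so $(\dv_h\theta_r)^2\le\lambda^2(O^2+I_\nu^2)$. Jensen's inequality and~\eqref{eq:Eplus} give $\int O^2r\,d\mu\le\cE_+$.

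\emph{Proof of~\eqref{F2}.} We have $w_n^2=w_{n+1}\cdot w_n(n+1)/\tau$ and
\[
\sum_{n,x'}w_{n+1}Q^n(y,x')Q(x',x)\le\nu_y(x).
\]
Cauchy--Schwarz over the pair $(n,x')$ therefore gives
\[
\nu_y(x)I_{\nu_y}(x)^2\le\sum_{n,x'}w_n\frac{n+1}\tau\,Q^n(y,x')Q(x',x)\gamma(x',x)^2.
\]
Next, $\sum_nw_n\frac{n+1}\tau Q^n(y,\cdot)=\nu_y/\tau+\nu_yQ$. The average of this measure over $y\sim m$ is $(r/\tau+Pr)\mu$. Summing over $x$ and renaming the variables, we obtain
\[
\sum_ym(y)\int I_{\nu_y}^2\,d\nu_y\le\sum_{x,x'}J(x,x')\Bigl(\frac{r(x)}\tau+Pr(x)\Bigr)\gamma(x,x')^2.
\]
To bound the term with $Pr$, use
\[
Pr(x)\le2r(x)+2\sum_zP(x,z)\bigl(u(z)-u(x)\bigr)_+^2.
\]
The first part contributes $2\cE_+$ by~\eqref{eq:Eplus}. The second contributes at most $2\cE_+$, since $\gamma\le1$. Including the term $O^2$, the left side of~\eqref{F2} is at most $\lambda^2(5+1/\tau)\cE_+$. Now apply~\eqref{eq:lambda}.

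\emph{Proof of~\eqref{F3}.} If $\gamma(x',x)>0$, then $r(x)<r(x')$. By Jensen's inequality and~\eqref{eq:Eplus},
\[
\int I_\mu^2\,r\,d\mu\le\sum_{x,x'}J(x',x)\,r(x)\,\gamma(x',x)^2\le\cE_+.
\]
Hence $\int(\dv_1\theta_r)^2r\,d\mu\le2\Ent(r)/\alpha_+$. Since $b\ge2$, we have $2+\log b\le4\log b\le4/\alpha_+$. Lemma~\ref{lem:elem}(d) then gives $\int r\log^2r\,d\mu\le4\Ent(r)/\alpha_+$. The triangle inequality in $L^2(r\mu)$ proves~\eqref{F3}, because $(2+\sqrt2)^2\le12$.
\end{proof}

\section{Bounded-density flow}\label{sec:bounded}

Here the flow is suggested by the identity $\Ent(r)=\int(r-1)\Lambda(r)\,d\mu$, which writes the entropy of a density as a covariance.

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Every mixture satisfies $a\le r\le b$. Define
\[
\theta_r(x,x'):=\bigl(\Lambda(r(x))-\Lambda(r(x'))\bigr)_+.
\]
Then $\dv_1\theta_r=\Lambda(r)-\int\Lambda(r)\,d\mu$, and the identity above gives~\eqref{F1}.

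Let $\ell(t):=\Lambda(t)-\log t$. The function $\dv_1\theta_r-\log r$ is centered under $r\mu$ and differs from $\ell(r)$ by a constant. So the left side of~\eqref{F3} is at most $\int r(\ell(r)-1)^2d\mu$. By Lemma~\ref{lem:elem}(c), this is at most $\Ent(r)/2$.

For~\eqref{F2}, fix $y$ and put $w:=\dv_{k_y}\theta_r$. By~\eqref{eq:parts} and Cauchy--Schwarz, with double integrals taken against $\mu\otimes\mu$,
\[
\Bigl(\int w^2k_y\,d\mu\Bigr)^2\le\iint\frac{k_y(x)}{k_y(x')}\theta_r(x,x')^2\;\cdot\iint_{\{\theta_r>0\}}k_y(x)k_y(x')\bigl(w(x)-w(x')\bigr)^2.
\]
The set $\{\theta_r>0\}$ is disjoint from its transpose. Thus the last factor is at most $\Var_{k_y\mu}(w)=\int w^2k_y\,d\mu$. Since $k_y\ge a$, we conclude that
\begin{equation}\label{eq:energy1}
\int(\dv_{k_y}\theta_r)^2k_y\,d\mu\le\int e_r\,k_y\,d\mu,\qquad e_r(x):=\frac1a\int\theta_r(x,x')^2\,\mu(dx').
\end{equation}
Lemma~\ref{lem:elem}(a) gives $r(x)\theta_r(x,x')\le a\Gamma\,(r(x)-r(x'))$ on $\{\theta_r>0\}$. Hence, by~\eqref{eq:parts} and~\eqref{F1},
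\begin{equation}\label{eq:energy2}
\int e_r\,r\,d\mu\le\Gamma\iint\theta_r(x,x')\bigl(r(x)-r(x')\bigr)=\Gamma\Ent(r).
\end{equation}
Averaging~\eqref{eq:energy1} over $y\sim m$ and using~\eqref{eq:energy2} proves~\eqref{F2}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:asymptotic}]
Use these flows in Section~\ref{sec:flow}, and let $L\ge2$. Implied constants depend only on $a$ and $b$, and not on $N$ or $f$. By~\eqref{eq:explicit}, $\E\phi^2\le\E\phi=O(L^{-1/2})$. Also $\E R^2=O(L)$. Thus $\E[\phi R]=O(L^{1/4})$, and by~\eqref{eq:master} it suffices to show that
\begin{equation}\label{eq:Wplus}
\E W_+\le\sqrt{\Gamma L/(2\pi)}+O(L^{1/4}).
\end{equation}

The increments of $W$ are $O(1)$. Let $\langle W\rangle$ be its total predictable quadratic variation for $(\cG_i)$, and put $e_i:=\one_{\{i\le\sigma\}}e_{r_i}(X_i)$. Then $0\le e_i=O(1)$, and~\eqref{eq:energy1} and~\eqref{eq:energy2} give
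\[
\langle W\rangle\le\sum_i\E[e_i\mid\cG_{i-1}],\qquad\sum_i\E[e_i\mid\cF_{i-1}]\le\Gamma H.
\]
Each of these two sums differs from $\sum_ie_i$ by a sum of martingale differences, with second moment at most $\sum_i\E e_i^2=O(\E H)=O(L)$. Likewise $\log M_\sigma-H$ is a sum of martingale differences. By Lemma~\ref{lem:elem}(d), its second moment is at most $(2+\log b)\E H=O(L)$. Since $\log M_\sigma\le L+\log b$, it follows that
\[
\E\bigl(\langle W\rangle-\Gamma L\bigr)_+=O(\sqrt L).
\]
Lemma~\ref{lem:gauss} with $v=\Gamma L$ now gives~\eqref{eq:Wplus}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first show that $\psi_K$ is almost nonincreasing. This lets us pass from examples at special levels to all levels.

\begin{lemma}\label{lem:mono}
Let $1<\eta\le\eta'$ and $j:=\lfloor\eta'/\eta\rfloor$. Then
\[
\psi_K(\eta)\ge\frac j{j+1}\cdot\frac\eta{\eta+1}\,\psi_K(\eta')\ge\frac14\psi_K(\eta').
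\]
\end{lemma}
\begin{proof}
Let $f$ be a density on $G$, and put $t:=\mu_N(K^{\otimes N}f\ge\eta')\le1/\eta'$. On $G^j$ consider the density $F:=j^{-1}\sum_{l=1}^jf(x^{(l)})$. We have $K^{\otimes Nj}F\ge\eta$ as soon as $K^{\otimes N}f(x^{(l)})\ge\eta'$ for some $l$. This event has probability $1-(1-t)^j\ge jt/(1+jt)$. Finally, $jt\le1/\eta$ and $\eta\ge\eta'/(j+1)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:refresh}]
Put $a=1-\rho$, $b=a+\rho/p$, and choose $y$ with $\mu(y)=p$. The density $k_y$ equals $b$ at $y$ and $a$ elsewhere. Set
\[
q:=bp,\qquad\omega:=\frac b{b-a},\qquad D:=\Ent(k_y)=q\log b+(1-q)\log a.
\]
We have $1-q=a(1-p)$. The covariance identity of Section~\ref{sec:bounded} gives $D=p(1-p)(b-a)(\Lambda(b)-\Lambda(a))$. Hence
\begin{equation}\label{eq:GammaD}
\frac{q(1-q)}D=\frac{\omega^2}\Gamma.
\end{equation}

Let $f$ be the density of the point mass at $(y,\dots,y)$. Then $g=T_\rho^{\otimes N}f=b^{B_N}a^{N-B_N}$, where $B_N$ counts the coordinates equal to $y$. Under $g\mu_N$, the variable $B_N$ is binomial with parameters $N$ and $q$, and its variance is $v:=Nq(1-q)$. Put $j_N:=\lceil Nq\rceil$ and $\eta_N:=b^{j_N}a^{N-j_N}\ge e^{ND}$. Since $a/b=1-1/\omega$,
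\begin{equation}\label{eq:pointmass}
\psi_{T_\rho}(\eta_N)\ge\sum_{l\ge0}(1-1/\omega)^l\,\Pp(B_N=j_N+l).
\end{equation}

For the limit, let $N$ be the least integer with $ND\ge L+\log L$. As $\eta\to\infty$, we have $\eta_N/\eta\to\infty$, and $v\sim\omega^2L/\Gamma$ by~\eqref{eq:GammaD}. By Lemma~\ref{lem:llt} and Fatou's lemma, the right side of~\eqref{eq:pointmass} is at least $(1-o(1))\,\omega/\sqrt{2\pi v}$. Lemma~\ref{lem:mono} then gives $\psi_{T_\rho}(\eta)\ge(1-o(1))\sqrt{\Gamma/(2\pi L)}$.

For the uniform bound, Lemma~\ref{lem:mono} allows us to assume $L\ge\Gamma$. By Lemma~\ref{lem:llt}, there is a universal $v_0\ge1$ such that $\Pp(B_N=j)\ge c/\sqrt v$ whenever $v\ge v_0$ and $|j-Nq|\le2\sqrt v$. Take $N=\lceil v_0L/D\rceil$, so that $\eta_N\ge\eta$. Since $D\le\log b\le2\Gamma\le2L$, equation~\eqref{eq:GammaD} gives
\[
v_0\,\omega^2\le v\le(v_0+2)\,\omega^2L/\Gamma.
\]
For $0\le l<\omega$ we have $|j_N+l-Nq|\le2\sqrt v$. These terms of~\eqref{eq:pointmass} sum to at least $c(1-e^{-1})\omega/\sqrt v$, which is at least a universal multiple of $\sqrt{\Gamma/L}$. Lemma~\ref{lem:mono} completes the proof.
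\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:set}]
By Lemma~\ref{lem:local}, there is $u\ge0$ with $\|u\|_2=1$, $\mu(u>0)\le1/2$, and
\[
0<\cE(u)\le200\,\alpha\log\bigl(1/\mu(u>0)\bigr).
\]
Put $t:=\tau\cE(u)$, $N:=\lceil1/t\rceil$, and $U:=u^{\otimes N}$. The support of $U$ has measure at most $e^{-1/(200\alpha\tau)}$.

Let $(\xi_n)$ be the stationary chain with transition matrix $P$. By Minkowski's inequality,
\[
1-\langle u,P^nu\rangle=\tfrac12\E\bigl(u(\xi_0)-u(\xi_n)\bigr)^2\le n^2\cE(u).
\]
Averaging over a Poisson variable $n$ of mean $\tau\le1$ gives $\langle u,S_\tau u\rangle\ge1-2t$. Since $u\ge0$, we also have $\langle u,S_\tau u\rangle\ge e^{-1}$. If $t\le1/4$, use the first bound and $N\le2/t$. Otherwise use the second and $N\le4$. In both cases $\langle u,S_\tau u\rangle^N\ge2^{-8}$.

We finish with the level-set argument from the proof of Cheeger's inequality. Let $(X,X')$ be a stationary pair for $S_\tau^{\otimes N}$. By Cauchy--Schwarz,
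\[
2^{-16}\le\bigl(\E\,U(X)U(X')\bigr)^2\le2\,\E\min\{U(X)^2,U(X')^2\}.
\]
With $B_s:=\{U^2>s\}$, this says that
\[
\int_0^\infty\Pp(X\in B_s,\ X'\in B_s)\,ds\ge\delta=\delta\int_0^\infty\mu_N(B_s)\,ds.
\]
So some nonempty $B_s$ has the required properties.
\end{proof}

For Proposition~\ref{prop:lower} we use densities that are uniform on a type class. Fixing the type removes the fluctuations of $Y$ and leaves only those caused by the noise.

\begin{lemma}\label{lem:type}
Let $G_0$ be finite and $k>0$. For a nonconstant mixture $r=\sum_ym(y)k_y$, put $D:=\Ent(r)$ and $V:=\sum_ym(y)\Var_{k_y\mu}(\log r)$. Then
\[
\liminf_{\eta\to\infty}\sqrt{\log\eta}\;\psi_K(\eta)\ge\sqrt{\frac D{2\pi V}}.
\]
\end{lemma}
\begin{proof}
Both $D$ and $V$ are positive. Choose integers $n_y=Nm(y)+O(1)$ that sum to $N$ and vanish off the support of $m$. Let $\mathcal T\subseteq G$ be the set of sequences in which each $y$ occurs $n_y$ times. By Stirling's formula, $m^{\otimes N}(\mathcal T)\ge N^{-O(1)}$. Let $f\mu_N$ be $m^{\otimes N}$ conditioned on $\mathcal T$, and define $g$ and $(X,Y)$ as in Section~\ref{sec:flow}. Then
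\[
g\le N^{O(1)}r^{\otimes N},\qquad\Pp\bigl(g(X)\le r^{\otimes N}(X)/N\bigr)\le1/N.
\]
Thus $\log g(X)=\sum_i\log r(X_i)+O(\log N)$ with probability tending to one. Given $Y$, this sum has independent bounded terms, mean $ND+O(1)$, and variance $NV+O(1)$. Hence $(\log g(X)-ND)/\sqrt{NV}$ converges in law to a standard normal variable $\xi$.

Fix $\varepsilon>0$ and let $I:=[ND,ND+\varepsilon\sqrt{NV}]$. By Fubini's theorem,
\[
\int_Ie^t\mu_N(g\ge e^t)\,dt\ge\E\Bigl[\bigl(1-e^{ND-\log g(X)}\bigr)\one_{\{\log g(X)\in I\}}\Bigr]\longrightarrow\Pp(0\le\xi\le\varepsilon).
\]
So some $t_N\in I$ satisfies $\psi_K(e^{t_N})\ge(1-o(1))\Pp(0\le\xi\le\varepsilon)/(\varepsilon\sqrt{NV})$. Take the least $N$ with $ND\ge L+\log L$, apply Lemma~\ref{lem:mono}, and let $\eta\to\infty$. Then let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(a) Let $s$ be the norm of $K=S_\tau$ on the centered functions in $L^2(\mu)$. Since $\|S_\tau^{-1}\|\le e^{2\tau}$, we have $s\ge e^{-2\tau}$. Choose centered unit vectors $v,w$ with $Kv=sw$ and $K^*w=sv$. Apply Lemma~\ref{lem:type} to $m=(1+\varepsilon v)\mu$, for which $r=1+\varepsilon sw$. As $\varepsilon\to0$,
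\[
D\sim\frac{\varepsilon^2s^2}2,\qquad V\sim\varepsilon^2s^2\int\bigl(K^*(w^2)-(K^*w)^2\bigr)\,d\mu=\varepsilon^2s^2(1-s^2).
\]
The integral is positive because $k>0$. Thus $D/V\to1/(2(1-s^2))$, and $1-s^2\le\min\{4\tau,1\}$.

(b) On $\{1,\dots,n\}$, let $Q$ move from $j$ to $j+1$ for $j<n$, and from $n$ to a uniformly chosen state. Its stationary distribution is $\mu(j)=2j/(n(n+1))$. Let $P$ be the time reversal of $Q$. The two chains have the same form $\cE$, and the jumps out of $n$ give
\[
\cE(u)\ge\frac{\mu(n)}{2n}\sum_j\bigl(u(j)-u(n)\bigr)^2\ge\frac{\Var_\mu(u)}{2n}.
\]
By~\cite[Corollary A.4]{DSC}, a chain with spectral gap $\lambda_1$ and smallest stationary mass $\mu_*<1/2$ satisfies $\alpha\ge(1-2\mu_*)\lambda_1/\log(1/\mu_*-1)$. Hence $\alpha\ge c/(n\log n)$.

Let $h(j)$ be the density proportional to $(n+1-j)^3$, and apply Lemma~\ref{lem:type} to $m=h\mu$. As $\tau\to0$, we have $r=S_\tau h\to h$, so $D\to\Ent(h)$. This is at least $c$ for large $n$: after rescaling to $[0,1]$, $\mu$ tends to $2t\,dt$ and $h$ tends to $10(1-t)^3$. Moreover $m(n+1-l)\le Cl^3/n^4$, so
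\[
\frac V\tau\longrightarrow\sum_{y,x}m(y)Q(y,x)\log^2\frac{h(x)}{h(y)}\le C\sum_{l=2}^n\frac l{n^4}+C\frac{\log^2n}{n^4}\le\frac C{n^2}.
\]
Therefore $\liminf_{\tau\to0}\tau C^*(S_\tau)^2\ge cn^2$, which proves the claim.
\end{proof}

\section{Additional proofs}\label{sec:additional}

Put $\Phi(t):=t\log t-t+1$, so that $\Ent(r)=\int\Phi(r)\,d\mu$ for a density $r$. Recall that $\ell(t)=\Lambda(t)-\log t=\log t/(t-1)$.

\begin{lemma}\label{lem:elem}
Let $0<a<1<b$.
\begin{enumerate}
\item[\textup{(a)}] If $a\le t'<t\le b$, then $0<t\,(\Lambda(t)-\Lambda(t'))\le a\Gamma\,(t-t')$.
\item[\textup{(b)}] We have $\frac12\max\{1,\log b\}\le a\Gamma\le1+\log b$.
\item[\textup{(c)}] For $t>0$, we have $t(\ell(t)-1)^2\le\Phi(t)/2$.
\item[\textup{(d)}] For $t>0$, we have $t\log^2t\le(2+(\log t)_+)\Phi(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
From $\Lambda(t)=\int_0^1\frac{t\,ds}{s+(1-s)t}$ we get
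\[
t\,\frac{\Lambda(t)-\Lambda(t')}{t-t'}=\int_0^1\frac s{s+(1-s)t'}\cdot\frac t{s+(1-s)t}\,ds.
\]
This is positive, decreasing in $t'$, and increasing in $t$, which proves (a).

Take $t'=a$ and $t=b$. The first factor lies between $s$ and $1$. The second increases in $s$ and has integral $\Lambda(b)$. Chebyshev's integral inequality gives $\Lambda(b)/2\le a\Gamma\le\Lambda(b)$. Since $\max\{1,\log b\}\le\Lambda(b)\le1+\log b$, this proves (b).

For (c), write $w_s:=1+s(t-1)$, so that $\ell(t)=\int_0^1w_s^{-1}ds$. By Cauchy--Schwarz,
\[
(1-\ell(t))^2=(t-1)^2\Bigl(\int_0^1\frac s{w_s}\,ds\Bigr)^2\le\frac{(t-1)^2}2\int_0^1\frac s{w_s^2}\,ds=-\frac{(t-1)^2}2\ell'(t)=\frac{\Phi(t)}{2t}.
\]

For (d), put $t=e^z$. The claim is $e^z(z^2-2z+2)\le2$ for $z\le0$, and $(2-z)e^z\le2+z$ for $z\ge0$. Both are equalities at $z=0$ and follow by differentiation.
\end{proof}

The next estimate is an instance of Lindeberg's replacement method for martingales; compare~\cite{Bolthausen}.

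\begin{lemma}\label{lem:gauss}
Let $(W_i)_{0\le i\le N}$ be a martingale with $W_0=0$, increments bounded by $d$, and predictable quadratic variation $\langle W\rangle_i$. For every $v\ge1$,
\[
\E(W_N)_+\le\sqrt{\frac v{2\pi}}+(1+d)v^{1/4}+\sqrt{d^2+\E\bigl(\langle W\rangle_N-v\bigr)_+}.
\]
\end{lemma}
\begin{proof}
By predictability, $T:=\max\{i\le N:\langle W\rangle_i\le v\}$ is a stopping time. If $T<N$, then $\langle W\rangle_T>v-d^2$. Thus $\E(W_N-W_T)^2\le d^2+\E(\langle W\rangle_N-v)_+$, which accounts for the last term.

Let $\xi$ be an independent standard normal variable, and put $U(w,t):=\E(w+\sqrt t\,\xi)_+$. Then $U(w,t)\ge w_+$ and $|\partial_w^3U|\le1/t$. Set $s:=v^{3/4}$, $t_i:=v+s-\langle W\rangle_i$, and $q_i:=t_{i-1}-t_i\le d^2$. On $\{i\le T\}$ we have $t_i\ge s$ and
\[
U(W_{i-1},t_{i-1})=\E_\xi\,U\bigl(W_{i-1}+\sqrt{q_i}\,\xi,\,t_i\bigr).
\]
Given the past, $W_i-W_{i-1}$ and $\sqrt{q_i}\,\xi$ have the same first two moments. Their third absolute moments are at most $dq_i$ and $2dq_i$. By Taylor's formula, the conditional mean of $U(W_i,t_i)-U(W_{i-1},t_{i-1})$ is at most $dq_i/(2s)$ on $\{i\le T\}$. Summing over $i\le T$ gives
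\[
\E(W_T)_+\le\sqrt{\frac{v+s}{2\pi}}+\frac{dv}{2s}\le\sqrt{\frac v{2\pi}}+(1+d)v^{1/4}.\qedhere
\]
\end{proof}

We need the classical local limit theorem uniformly in the success probability.

\begin{lemma}\label{lem:llt}
Let $B_N$ be binomial with parameters $N,q$ and variance $v$. As $v\to\infty$, uniformly in $N$, $q$, and the integer $j$,
\[
\sqrt v\,\Pp(B_N=j)=(2\pi)^{-1/2}e^{-(j-Nq)^2/(2v)}+o(1).
\]
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic function of $(B_N-Nq)/\sqrt v$, set equal to zero outside $[-\pi\sqrt v,\pi\sqrt v]$. By Fourier inversion, the error is at most $\int|\chi(t)-e^{-t^2/2}|\,dt$. Along any sequence with $v\to\infty$, the integrand tends to zero pointwise by Lindeberg's theorem. The identity $|1-q+qe^{is}|^2=1-4q(1-q)\sin^2(s/2)$ gives $|\chi(t)|\le e^{-2t^2/\pi^2}$, so dominated convergence applies.
\end{proof}

The last lemma is known; see Hermon and Peres~\cite[Theorem 1.2]{HP}. We include a proof by the standard truncation argument.

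\begin{lemma}\label{lem:local}
Let $\lambda_*$ be the infimum of $\cE(u)\big/\bigl(\|u\|_2^2\log(1/\mu(u>0))\bigr)$ over nonzero $u\ge0$ with $\mu(u>0)\le1/2$. Then $0<\lambda_*\le121\alpha$.
\end{lemma}
\begin{proof}
Positivity follows from irreducibility and the finiteness of $G_0$. Let $u\ge0$ with $\|u\|_2=1$. For $j\ge1$, put $u_j:=\min\{(u-2^j)_+,2^j\}$. Then $\mu(u_j>0)\le4^{-j}$ and $\sum_j\cE(u_j)\le\cE(u)$. Also
\[
\cE(u_j)\ge\lambda_*\,j\,4^j\log4\cdot\mu(u\ge2^{j+1}).
\]
Hence
\[
\int_{\{u\ge4\}}\Phi(u^2)\,d\mu\le\sum_{j\ge1}(j+2)4^{j+2}\log4\cdot\mu(u\ge2^{j+1})\le\frac{48}{\lambda_*}\cE(u).
\]
On $\{u<4\}$ we have $\Phi(u^2)\le(u^2-1)^2\le25(u-1)^2$. Moreover,
\[
\int(u-1)^2d\mu=2\Bigl(1-\int u\,d\mu\Bigr)\le2\Var_\mu(u).
\]
Let $z$ be a median of $u$. Applying the definition of $\lambda_*$ to $(u-z)_+$ and $(z-u)_+$ gives $\Var_\mu(u)\le\cE(u)/(\lambda_*\log2)$. Altogether,
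\[
\Ent(u^2)\le\Bigl(48+\frac{50}{\log2}\Bigr)\frac{\cE(u)}{\lambda_*}\le\frac{121}{\lambda_*}\cE(u).\qedhere
\]
\end{proof}

\end{document}
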